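\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\newcommand\eps{\varepsilon}
\newcommand\cir{\mathrm{cir}}
\newcommand\nuc{\mathrm{nuc}}
\newcommand\KL{\mathrm{KL}}
\newcommand\Ent{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Random matrices from polytopes: The circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
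Let $X$ be a uniform random point of an isotropic polytope in the space of real $n\times n$ matrices. We prove that $X/\sqrt n$ obeys the circular law almost surely whenever the polytope has $e^{o(n)}$ facets or $e^{o(n)}$ vertices. No independence or symmetry is assumed. The threshold is exact: for every $c>0$ the law fails for some isotropic polytopes with at most $e^{cn}$ facets, and for some with at most $e^{cn}$ vertices. Nguyen's circular law for doubly stochastic matrices is the case of the Birkhoff polytope. The main tool is a Lindeberg principle for uniform measures on polytopes.
\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, write
\[
\mu_A:=\frac1n\sum_{i\le n}\delta_{\lambda_i}
\]
for its empirical spectral distribution (ESD). Let $\mu_\cir$ be the uniform probability measure on the unit disk. A long line of work, including that of Girko \cite{Gi} and Bai \cite{B}, led to the following theorem of Tao and Vu.

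\begin{theorem}[\cite{TV}]\label{thm:iid}
If the entries of $X_n$ are i.i.d.\ copies of a random variable with mean zero and variance one, then $\mu_{X_n/\sqrt n}\to\mu_\cir$ almost surely.
\end{theorem}

One would like to know what can take the place of independence. The first answers kept the rows independent, as for random Markov matrices \cite{BCC} and for matrices with log-concave rows \cite{A}. Nguyen then settled a conjecture of Chatterjee, Diaconis and Sly \cite{CDS} on a model in which neither the rows nor the columns are independent.

\begin{theorem}[\cite{Ng}]\label{thm:Ng}
If $X_n$ is uniform on the Birkhoff polytope of $n\times n$ doubly stochastic matrices, then the ESD of $\sqrt n(X_n-\E X_n)$ tends to $\mu_\cir$ almost surely.
\end{theorem}

The proof uses an asymptotic formula for the volume of this particular polytope to compare $X_n$ with a matrix of independent exponential variables. Comparisons with independent entries also give singular value distributions for other prescribed margins \cite{LM}.

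A second line of work replaces independence by symmetry, for instance by exchangeability of all the entries \cite{ACW}. A random vector is \emph{isotropic} if it has mean zero and identity covariance. It is \emph{log-concave} if its density is $e^{-V}$ with $V$ convex, and \emph{unconditional} if its law is invariant under all sign changes of the coordinates. Adamczak and Chafa\"\i\ proved the following.

\begin{theorem}[\cite{AC}]\label{thm:AC}
If $X_n$ is isotropic, log-concave and unconditional in $\R^{n\times n}$, then $\mu_{X_n/\sqrt n}\to\mu_\cir$ almost surely.
\end{theorem}

As they point out, Theorem~\ref{thm:AC} does not contain Theorem~\ref{thm:Ng}, and it is false without unconditionality. So convexity alone does not force the circular law, and one may ask which feature of the Birkhoff polytope does. We show that having few facets is enough.

Define the \emph{complexity} of a polytope to be the smaller of its number of facets and its number of vertices. A polytope is called isotropic if its uniform measure is.

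\begin{theorem}[Circular law for polytopes]\label{thm:circ}
Let $X_n$ be uniform on an isotropic polytope $K_n\subset\R^{n\times n}$ of complexity $e^{o(n)}$. Then $\mu_{X_n/\sqrt n}\to\mu_\cir$ almost surely.
\end{theorem}

The hypothesis does not refer to rows or columns, and it is preserved by every orthogonal transformation of $\R^{n^2}$. The bound on the complexity cannot be relaxed.

\begin{theorem}[Optimality]\label{thm:sharp}
For every $c>0$ there are isotropic polytopes $K_n\subset\R^{n\times n}$, with at most $e^{cn}$ facets for large $n$, such that no subsequence of $\E\mu_{X_n/\sqrt n}$ converges to $\mu_\cir$. The same holds with vertices in place of facets.
\end{theorem}

Theorem~\ref{thm:circ} follows from Theorem~\ref{thm:iid} and a universality principle, which allows a general mean and covariance.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $C_0\ge1$. Let $X_n\in\R^{n\times n}$ be an affine image of a uniform random point of a polytope of dimension at most $C_0n^2$ and complexity $e^{o(n)}$. Assume that
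\[
\|\E X_n\|_{HS}\le C_0n,\qquad C_0^{-1}I\preceq\Cov(X_n)\preceq C_0I .
\]
Let $G_n$ be a Gaussian matrix with the same mean and covariance. Then almost surely $\mu_{X_n/\sqrt n}-\mu_{G_n/\sqrt n}\to0$ against all continuous compactly supported functions.
\end{theorem}

For polytopes with row and column symmetry, isotropy is automatic. Let $J$ be the $n\times n$ matrix with all entries $1/n$.

\begin{corollary}\label{cor:sym}
Let $X_n$ be uniform on a polytope in $\R^{n\times n}$, of any dimension and of complexity $e^{o(n)}$, which is invariant under permutations of rows and under permutations of columns. Put $\bar X_n=(I-J)X_n(I-J)$ and $\sigma_n^2=\E\|\bar X_n\|_{HS}^2/(n-1)^2$. If $\sigma_n>0$, then the ESD of $\bar X_n/(\sigma_n\sqrt n)$ tends to $\mu_\cir$ almost surely.
\end{corollary}

Indeed, let the columns of $O$ be an orthonormal basis of $\mathbf 1^\perp$. Then $\bar X_n$ is similar to $O^TX_nO\oplus0$. Row and column permutations act irreducibly on $\mathbf 1^\perp\otimes\mathbf 1^\perp$, so $O^TX_nO/\sigma_n$ is isotropic and Theorem~\ref{thm:main} applies.

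For the Birkhoff polytope, $\bar X_n=X_n-J$. The log-concave variable $n(X_n)_{11}$ converges in law, and hence in moments, to a standard exponential variable \cite{CDS}. Thus $n\sigma_n\to1$, and we recover Theorem~\ref{thm:Ng}. The corollary applies equally if we impose a common upper bound on the entries, or on the sums of all $k\times k$ submatrices for some $k=o(n)$. It also covers the convex hull of all partial permutation matrices with $k$ ones, for $1\le k=o(n/\log n)$.

We now describe the plan of the proof. It starts from the replacement principle.

\begin{lemma}[\cite{TV}, Theorem 2.1]\label{lem:replace}
Let $X_n,G_n$ be random $n\times n$ matrices such that
\begin{itemize}
\item $n^{-2}(\|X_n\|_{HS}^2+\|G_n\|_{HS}^2)$ is almost surely bounded;
\item for almost every $z\in\C$, almost surely
\[
\frac1n\log\Big|\det\Big(\frac{X_n}{\sqrt n}-z\Big)\Big|-\frac1n\log\Big|\det\Big(\frac{G_n}{\sqrt n}-z\Big)\Big|\to0 .
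\]
\end{itemize}
Then $\mu_{X_n/\sqrt n}-\mu_{G_n/\sqrt n}\to0$ almost surely.
\end{lemma}

The second condition requires two ingredients. One is a bound on small singular values, which we prove for every log-concave matrix. Sharper bounds are known under additional hypotheses such as unconditionality \cite{AC,FLM}. We list singular values in \emph{increasing} order, $s_1\le\dots\le s_n$.

\begin{theorem}\label{thm:sing}
Let $X$ be log-concave in $\R^{n\times n}$ with $\Cov(X)\succeq I$, and let $F$ be a deterministic complex matrix. With probability $1-O(n^{-2})$, the singular values of $(X+F)/\sqrt n$ satisfy
\[
s_1\ge n^{-10},\qquad s_j\ge c(j/n)^7\quad\text{for all }\sqrt n\le j\le n .
\]
The constants are absolute.
\end{theorem}

The other ingredient is the central result of the paper, and the only place where the complexity matters.

\begin{theorem}[Lindeberg principle for polytopes]\label{thm:lind}
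Let $X$ be uniform on an isotropic polytope in $\R^d$ of complexity $M$, and let $Z$ be a standard Gaussian vector. Let $f\in C^3(\R^d)$ satisfy, at every point,
\[
|\nabla f|\le L_1,\qquad |D^3f(u,v,w)|\le L_3|u||v||w|\quad(u,v,w\in\R^d).
\]
Then for every $0<\eps\le1/2$, with an absolute constant $C$,
\[
|\E f(X)-\E f(Z)|\le\eps\sqrt d\,L_1+\eps^{-C}d\sqrt{\log M}\,L_3 .
\]
\end{theorem}

For independent coordinates with bounded third moments, Lindeberg's method gives the error $O(dL_3)$; see \cite{Ch1} for its use in random matrix theory. For smooth linear statistics of singular values we have $d\asymp n^2$, $L_1=O(n^{-1})$ and $L_3=O(n^{-5/2})$. The second term above is then of order $\sqrt{(\log M)/n}$, which accounts for the threshold. Theorem~\ref{thm:lind} differs from the invariance principle for polytopes in \cite{HKM}, where the vector has independent coordinates and the polytope is the test set.

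To prove Theorem~\ref{thm:lind} we approximate $X$ by a dimension-free number of steps of a projected Langevin chain. We then replace the projection by a smooth map whose second derivative has nuclear norm $O(d\sqrt{\log M})$ (Theorem~\ref{thm:proj}). The output is a smooth function of a Gaussian vector, and two integrations by parts compare it with a Gaussian vector.

One deep result is used: the dimension-free Poincar\'e inequality conjectured by Kannan, Lov\'asz and Simonovits. It was proved in the recent preprint of Bizeul, Klartag and Lehec \cite{BKL}, which builds on a criterion of Song and Zhang; another proof is given in \cite{BaK}.

\medskip
\textit{Notation.} The letters $C,c$ denote positive absolute constants unless stated otherwise. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|\cdot\|$ for the operator norm. The vectors $Z,Z',Z_1,\dots$ are independent standard Gaussian vectors, and $\gamma_t$ is the density of $\sqrt tZ$. Differential entropy, relative entropy and the quadratic Wasserstein distance are denoted by $\Ent$, $\KL$ and $W_2$; in these we identify a random vector with its law. For a $3$-tensor $T$ put
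\[
\|T\|=\sup_{|u|=|v|=|w|=1}T(u,v,w),\qquad
\|T\|_\nuc=\inf\Big\{\sum_i|u_i||v_i||w_i|:T=\sum_iu_i\otimes v_i\otimes w_i\Big\}.
\]
Then $|\langle T,T'\rangle|\le\|T\|_\nuc\|T'\|$. Composing one slot with a linear map $L$ multiplies either norm by at most $\|L\|$.

\section{Some properties of log-concave vectors}

We will use the following known results.

\begin{itemize}
\item (Poincar\'e inequality; \cite{BKL}, Theorem 1.1.) If $X$ is log-concave and $g$ is locally Lipschitz and square integrable, then
\begin{equation}\label{eq:KLS}
\Var g(X)\le C\|\Cov X\|\,\E|\nabla g(X)|^2 .
\end{equation}
In particular, $\E|X|^4\le Cd^2$ if $X$ is isotropic in $\R^d$.
\item (Talagrand's inequality; \cite{T,OV}.) If $\nu$ has density $e^{-V}$ and $V-s|x|^2/2$ is convex, where $s>0$, then
\begin{equation}\label{eq:T2}
W_2^2(\rho,\nu)\le\frac2s\KL(\rho\,\|\,\nu).
\end{equation}
\item (\cite{BM}.) If $X\in\R^d$ has a log-concave density $e^{-V}$, then
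\begin{equation}\label{eq:BM}
\Ent(X)=\E V(X)\le\inf V+d .
\end{equation}
\end{itemize}

\subsection{Relation to Gaussian vectors}
Let $X$ be isotropic and log-concave in $\R^d$, and independent of $Z$. For $0<s\le1$ set
\[
Y_s=\sqrt sX+Z,\qquad m_s=\E(X\mid Y_s),\qquad A_s=\Cov(X\mid Y_s).
\]
This is Eldan's stochastic localization at time $s$. A basic identity of that process (see \cite{E,KP}) is
\begin{equation}\label{eq:loc}
\E|m_s|^2=\int_0^s\E|A_u|^2\,du .
\end{equation}
The next lemma says that $Z$ is close to a multiple of a conditional expectation of $X$. Localization is used for related Gaussian comparisons in \cite{BK}.

\begin{lemma}\label{lem:reg}
\textup{(i)} We have $m_s=\sqrt sZ+e_s$, where $\E\langle e_s,\theta\rangle^2\le Cs^2$ for every unit vector $\theta$.

\textup{(ii)} There is $u\in[s/2,s]$ such that $\E|m_u|^2+\E|A_u-I|^2\le Csd$.
\end{lemma}

\begin{proof}
The vector $r=m_s-\frac{\sqrt s}{1+s}Y_s$ is centered and uncorrelated with $Y_s$. Write $\langle r,\theta\rangle=\rho(Y_s)$, and put $a^2=\E\rho(Y_s)^2$ and $g(x)=\E\rho(\sqrt sx+Z)$. Then $\E g(X)=0$ and
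\[
a^2=\E\rho(Y_s)\langle X,\theta\rangle=\E g(X)\langle X,\theta\rangle\le(\E g(X)^2)^{1/2}.
\]
Gaussian integration by parts gives
\[
\nabla g(X)=\sqrt s\,\E\big(\rho(Y_s)Z\mid X\big),\qquad
D^2g(X)=s\,\E\big(\rho(Y_s)(ZZ^T-I)\mid X\big).
\]
By Bessel's inequality, $\E|D^2g(X)|^2\le2s^2a^2$. Since $\E\rho(Y_s)Y_s=0$, we also have $\E\nabla g(X)=-s\,\E\rho(Y_s)X$, a vector of length at most $sa$. Applying \eqref{eq:KLS} to $g$ and to its partial derivatives yields $\E g(X)^2\le Cs^2a^2$. Hence $a\le Cs$. This proves (i), because $e_s=r+\frac s{1+s}(X-\sqrt sZ)$.

It also gives $\E|m_s|^2=\frac{sd}{1+s}+\E|r|^2\le(s+Cs^2)d$. Since $\E\tr A_u=d-\E|m_u|^2$, identity \eqref{eq:loc} shows that
\[
\int_0^s\E|A_u-I|^2du=\E|m_s|^2-sd+2\int_0^s\E|m_u|^2du\le Cs^2d ,
\]
and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:ent}
For $0<T\le1$ we have $\Ent(X+\sqrt TZ)-\Ent(X)\le CT^{1/3}d$.
\end{lemma}

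\begin{proof}
The vector $X_T=X+\sqrt TZ$ has density $e^{-V_T}$, where $V_T$ is smooth and convex. Put $\xi=\nabla V_T(X_T)$. Integration by parts gives $\E\langle\xi,X_T\rangle=d$ and
\[
\mathcal I(T):=\E|\xi|^2=\E\Delta V_T(X_T)=T^{-1/2}\E\langle\xi,Z\rangle .
\]
Let $X'$ be a copy of $X_T$ independent of $(X,Z)$. Apply Lemma~\ref{lem:reg}(i) to $X'/\sqrt{1+T}$, with the same $Z$. We obtain
\[
\sqrt sZ=\frac{m'}{\sqrt{1+T}}-e,\qquad \E|e|^2\le Cs^2d,
\]
where $m'$ is a conditional expectation of $X'$. By convexity and Jensen's inequality,
\[
\E\langle\xi,m'\rangle\le\E\langle\xi,X_T\rangle+\E V_T(m')-\E V_T(X_T)\le d .
\]
Therefore $T\mathcal I(T)\le\sqrt{T/s}\,d+C\sqrt{sd}\sqrt{T\mathcal I(T)}$. The choice $s=T^{1/3}$ gives $\mathcal I(T)\le CT^{-2/3}d$. Now integrate de Bruijn's identity $\frac d{dT}\Ent(X_T)=\frac12\mathcal I(T)$.
\end{proof}

\subsection{A transference principle}
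In \cite{CDS,Ng}, very unlikely events are transferred from a matrix with independent entries to the Birkhoff polytope. The next lemma plays this role for an arbitrary log-concave law. For a convex function $V$, let
\[
V^t(v)=\inf_x\Big(V(x)+\frac{|x-v|^2}{2t}\Big)\le V(v)
\]
be its Moreau envelope.

\begin{lemma}\label{lem:transfer}
Let $e^{-V}$ be an isotropic log-concave density on $\R^d$, let $0<\delta\le1$, and put $t=\delta^6$. There is a probability measure $\rho$ such that, pointwise,
\[
e^{-V}\le e^{-V^t}\le e^{C\delta d}\,\rho*\gamma_t .
\]
\end{lemma}

\begin{proof}
Let $X$ have density $e^{-V}$. Put $\hat V=V-\inf V$, $T=\delta^3$ and $\phi=e^{-\delta\hat V}*\gamma_T$. In the notation of the previous proof,
\[
\phi(y)=e^{-V_T(y)}\,\E\big(e^{V(X)-\delta\hat V(X)}\mid X_T=y\big).
\]
Jensen's inequality, Lemma~\ref{lem:ent} and \eqref{eq:BM} give
\[
\E\log\phi(X_T)\ge\Ent(X)-\Ent(X_T)-\delta\,\E\hat V(X)\ge-C\delta d .
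\]
Fix $y$ with $\phi(y)\ge e^{-C\delta d}$, and consider the probability density
\[
\rho_0(u)=(1+\delta)^{-d}\exp\Big(-V\Big(\frac{u+\delta y}{1+\delta}\Big)\Big).
\]
Since $\hat V$ is convex and nonnegative,
\[
\rho_0(x+\delta\zeta)\ge(1+\delta)^{-d}e^{-V(x)}e^{-\delta\hat V(y+\zeta)} .
\]
Set $\tau=t+\delta^2T=(1+\delta)\delta^2T$. By Cauchy--Schwarz, $|w-\delta\zeta|^2/\tau\le|w|^2/t+|\zeta|^2/T$. Thus for all $x,w$,
\[
(\rho_0*\gamma_\tau)(x+w)=\delta^d\!\int\rho_0(x+\delta\zeta)\gamma_\tau(w-\delta\zeta)\,d\zeta
\ge(1+\delta)^{-3d/2}\phi(y)\,e^{-V(x)-|w|^2/2t}.
\]
Optimize over $x$ with $x+w$ fixed, and take $\rho=\rho_0*\gamma_{\tau-t}$.
\end{proof}

\subsection{A balanced position}
For a convex body $P$ with the origin in its interior, let $h_P(u)=\max_{x\in P}\langle u,x\rangle$. Let $U_P$ be a random vector with density proportional to $e^{-h_P}$. This is the noise with which we will smooth, its useful feature being that $\nabla h_P\in P$ almost everywhere. We need it to be small.

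\begin{lemma}\label{lem:position}
Let $K\subset\R^d$ be an isotropic convex body. There is a symmetric matrix $B\succeq I$ such that $\tr B^2\le Cd$ and $\tr\Cov(U_{BK})\le Cd$.
\end{lemma}

\begin{proof}
Write $U_K=b+\Sigma^{1/2}\tilde U$ with $\tilde U$ isotropic. Let $X$ be uniform on $K$, with $X,\tilde U,Z$ independent. Apply Lemma~\ref{lem:reg}(i) to $X$ and to $\tilde U$, using the same $Z$, and call the conditional expectations $m$ and $\tilde m$. If $s$ is a small absolute constant, then for every unit vector $\theta$,
\[
\E\langle m,\theta\rangle\langle\tilde m,\theta\rangle\ge s-Cs^{3/2}\ge s/2 .
\]
We have $m\in K$ and $\E m=0$, and $\E h_K(U_K)=d$ by homogeneity. By Jensen's inequality,
\[
d\ge\E h_K(b+\Sigma^{1/2}\tilde m)\ge\E\langle m,\Sigma^{1/2}\tilde m\rangle\ge\frac s2\tr\Sigma^{1/2}.
\]
Take $B=(I+\Sigma)^{1/4}$. Then $\tr B^2\le d+\tr\Sigma^{1/2}$. The vector $U_{BK}$ has the law of $B^{-1}U_K$, so its covariance is $\Sigma(I+\Sigma)^{-1/2}\preceq\Sigma^{1/2}$.
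\end{proof}

\section{The singularity of $X+F$}

We deduce Theorem~\ref{thm:sing} from a Gaussian estimate of a standard type. Its proof is included in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $G$ be an $n\times n$ matrix with independent standard real Gaussian entries, and let $A$ be a deterministic complex matrix. For $u>0$ and $4\le k\le n/2$,
\[
\P(s_1(A+G)\le u)\le Cn^{3/2}u,\qquad
\P(s_{2k}(A+G)\le u)\le\Big(\frac{Cnu^2}{k^2}\Big)^{k^2/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Apply Lemma~\ref{lem:transfer} to the isotropic normalization of $X$, and map back. Since $\Cov(X)\succeq I$, the law of $X+F$ is at most $e^{C\delta n^2}$ times the law of $A+\delta^3G$, for some random matrix $A$ independent of $G$.

First take $\delta=n^{-2}$. Conditioning on $A$, we get
\[
\P\big(s_1(X+F)\le n^{-19/2}\big)\le Cn^{3/2}\cdot n^6\cdot n^{-19/2}=Cn^{-2}.
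\]
Next take $\delta=(k/n)^2$. For a sufficiently small absolute constant $a>0$,
\[
\P\big(s_{2k}(X+F)\le a\sqrt n\,(k/n)^7\big)\le e^{Ck^2}(Ca^2)^{k^2/4}\le e^{-k^2}.
\]
A union bound over $k=\lfloor j/2\rfloor$, $\sqrt n\le j\le n$, finishes the proof.
\end{proof}

\section{Smoothing the projection onto a polytope}

Let $\Pi_P$ denote the nearest point projection onto $P$.

\begin{theorem}\label{thm:proj}
Let $P\subset\R^d$ be a polytope with $M$ facets and with the origin in its interior. Assume that $\tr\Cov(U_P)\le C_1d$. For every $0<\eta\le1/2$ there is a $C^2$ map $\bar q:\R^d\to\R^d$ such that, for all $v$, we have $0\preceq D\bar q(v)\preceq I$,
\[
|\bar q(v)-\Pi_P(v)|\le C\eta\sqrt d\Big(1+\frac{|v|^2}d\Big)
\quad\text{and}\quad
\|D^2\bar q(v)\|_\nuc\le\eta^{-2}d\sqrt{\log M}.
\]
Here $C$ depends only on $C_1$.
\end{theorem}

Write $P=\{x:\langle a_i,x\rangle\le1,\ i\le M\}$ and put $\beta=\eta^{-3}\log M\ge1$. Replace the constraints by the usual exponential penalty:
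\[
R(x)=\frac d{\beta M}\sum_{i\le M}e^{\beta(\langle a_i,x\rangle-1)},\qquad
q(v)=\operatorname*{argmin}_x\Big(\frac12|x-v|^2+R(x)\Big).
\]
We will show that the map
\[
\bar q(v)=\E\,q\big(v+\eta(U_P-\E U_P)\big)
\]
has the required properties.

\subsection{The approximation error}
Fix $v$, and write $q=q(v)$, $p=\Pi_P(v)$ and $r=1+|v|^2/d$. Since $R(p)\le d/\beta$ and $|p-v|\le|v|$, the minimum defining $q$ is at most $rd$. Hence $|q|\le3\sqrt{rd}$ and $R(q)\le rd$. The latter bound shows that
\[
q\in(1+\kappa)P,\qquad\text{where }\kappa=\beta^{-1}\log(\beta Mr)\le C\eta^2r .
\]
In particular, $|p-v|\le|q-v|+\kappa|q|$. Strong convexity of the function being minimized gives
\[
|q-p|^2\le|p-v|^2-|q-v|^2+2R(p)\le2\kappa|q||v|+\frac{2d}\beta\le C\eta^2r^2d .
\]
This is the desired error bound for $q$. It passes to $\bar q$ by averaging, because $\Pi_P$ is $1$-Lipschitz and $\E|U_P-\E U_P|^2\le C_1d$.

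\subsection{The second derivative}
Define functions of $x$ by
\[
w_i=\frac{\beta d}Me^{\beta(\langle a_i,x\rangle-1)},\qquad
S=\Big(I+\sum_iw_ia_ia_i^T\Big)^{-1},\qquad
\ell_i=w_i\langle a_i,Sa_i\rangle .
\]
Since $0\preceq S\preceq I$,
\begin{equation}\label{eq:lev}
\sum_iw_i|Sa_i|^2\le\sum_i\ell_i=\tr(I-S)\le d .
\end{equation}
Differentiating $v=q+\nabla R(q)$ twice, we find that, with $x=q(v)$,
\begin{equation}\label{eq:D2q}
Dq=S,\qquad D^2q=-\beta\sum_iw_i(Sa_i)^{\otimes3}.
\end{equation}
By \eqref{eq:lev} both derivatives are bounded in $v$. So $\bar q$ is $C^2$, its derivatives are averages of those of $q$, and $0\preceq D\bar q\preceq I$.

We have to bound a weighted third moment of the lengths $|Sa_i|$, whereas \eqref{eq:lev} bounds the second. The point of the proof is that the fourth moment is dominated by a divergence. Consider the vector field
\[
\Phi(x)=\sum_i\ell_ia_i .
\]
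It is the gradient of $\beta^{-1}\log\det S^{-1}$, an analogue of Vaidya's volumetric barrier \cite{V}. With $c_{ij}=w_iw_j\langle a_i,Sa_j\rangle^2$, differentiation gives
\[
D\Phi=\beta\Big(\sum_i\ell_ia_ia_i^T-\sum_{i,j}c_{ij}a_ia_j^T\Big).
\]
The coefficients $c_{ij}$ are symmetric and nonnegative, so $\sum_{i,j}c_{ij}a_ia_j^T\preceq\sum_{i,j}c_{ij}a_ia_i^T$. Moreover,
\[
\sum_jc_{ij}=w_i\langle a_i,S(S^{-1}-I)Sa_i\rangle=\ell_i-w_i|Sa_i|^2 .
\]
Consequently $D\Phi\succeq\beta\sum_iw_i|Sa_i|^2a_ia_i^T$, and
\[
\dive(\Phi\circ q)=\tr(D\Phi\,S)\ge\beta\sum_iw_i|Sa_i|^2\langle a_i,Sa_i\rangle\ge\beta\sum_iw_i|Sa_i|^4 .
\]
Together with \eqref{eq:lev}, \eqref{eq:D2q} and Cauchy--Schwarz, this proves the pointwise inequality
\begin{equation}\label{eq:key}
\|D^2q\|_\nuc^2\le\Big(\beta\sum_iw_i|Sa_i|^3\Big)^2\le\beta d\,\dive(\Phi\circ q).
\end{equation}

Now put $v'=v+\eta(U_P-\E U_P)$. The field $\Phi\circ q$ and its derivative are bounded, so we may integrate by parts against $e^{-h_P}$:
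\[
\E\,\dive(\Phi\circ q)(v')=\frac1\eta\,\E\big\langle\Phi(q(v')),\nabla h_P(U_P)\big\rangle\le\frac1\eta\,\E\sum_i\ell_i(q(v'))\le\frac d\eta .
\]
The first inequality holds because $\nabla h_P\in P$, that is, $\langle a_i,\nabla h_P\rangle\le1$ for all $i$. By \eqref{eq:key},
\[
\|D^2\bar q(v)\|_\nuc\le\E\|D^2q(v')\|_\nuc\le d\sqrt{\beta/\eta}=\eta^{-2}d\sqrt{\log M}.
\]
Theorem~\ref{thm:proj} is proved. \qed

\section{Proof of Theorem \ref{thm:lind}}

The nuclear norm enters through the following second order Poincar\'e inequality, in the spirit of Chatterjee \cite{Ch2}. It is proved in Appendix~\ref{app:stein}.

\begin{lemma}\label{lem:stein}
Let $F:\R^N\to\R^d$ be $C^2$, with $\|DF\|\le a$ and $\|D^2F\|_\nuc\le b$ everywhere. Let $G$ be a Gaussian vector with the mean and covariance of $F(Z)$. For $f$ as in Theorem~\ref{thm:lind},
\[
|\E f(F(Z))-\E f(G)|\le a^2bL_3 .
\]
\end{lemma}

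It suffices to prove Theorem~\ref{thm:lind} with an extra absolute factor on the right-hand side, since we can then rescale $\eps$. If $d\le\eps^{-2}$, Taylor expansion at the origin gives the bound $Cd^{3/2}L_3\le C\eps^{-1}dL_3$. We therefore assume that $d>\eps^{-2}$.

\subsection{A common setting for facets and vertices}
Let $K$ be the given polytope.

If $K$ has $M$ facets, take $B$ from Lemma~\ref{lem:position} and put $P=BK$. Let $\psi$ be $0$ on $P$ and $+\infty$ outside $P$.

Otherwise $K$ has $M$ vertices. Let $\zeta$ be an independent Gamma variable of shape $d+1$, and put $\alpha=((d+1)(d+2))^{-1/2}$. The vector $\alpha\zeta X$ is isotropic and has the law of $U_P$, where $P=\alpha^{-1}K^\circ$ has $M$ facets. Also $\E|\alpha\zeta X-X|^2\le2\le2\eps^2d$. At an acceptable cost we replace $X$ by $\alpha\zeta X$, and we put $B=I$ and $\psi=h_P$.

In both cases the following hold:
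\begin{itemize}
\item $X$ is isotropic and log-concave, $B\succeq I$, and $\E|BX|^2\le Cd$;
\item $BX$ has density proportional to $e^{-\psi}$;
\item $P$ satisfies the hypotheses of Theorem~\ref{thm:proj} with an absolute constant $C_1$.
\end{itemize}

By Lemma~\ref{lem:reg}(ii), choose $s\in[\eps^2/2,\eps^2]$ such that
\begin{equation}\label{eq:post}
\E|m_s|^2+\E|A_s-I|^2\le C\eps^2d .
\end{equation}
Set
\[
\delta=\eps^4,\qquad t=\delta^6,\qquad k=\lceil(\delta t)^{-1}\rceil,\qquad\eta=\eps tk^{-3}.
\]
Let $p(v)$ be the minimizer of $\psi(x)+|x-v|^2/2t$. In the first case $p=\Pi_P$. In the second case $p(v)=v-t\,\Pi_P(v/t)$, by Moreau's decomposition. In either case $|p(v)|\le|v|$. Substituting $\bar q$ for $\Pi_P$ gives a $C^2$ map $\bar p$ with $\|D\bar p\|\le1$ and
\begin{equation}\label{eq:pbar}
|\bar p(v)-p(v)|\le\frac{C\eps}{k^3}\sqrt d\Big(1+\frac{|v|^2}d\Big),\qquad
\|D^2\bar p\|_\nuc\le\Lambda:=\frac{d\sqrt{\log M}}{t\eta^2}.
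\end{equation}

\subsection{Sampling in a bounded number of steps}
Let $Y=Y_s$, and let $\pi_y$ be the law of $X$ given $Y=y$. Put $Q_y(x)=\frac12|y-\sqrt sB^{-1}x|^2$. Define probability measures $\nu_y,\nu_y^t$ and a number $\Delta(y)\ge0$ by
\[
\nu_y\propto e^{-\psi-Q_y},\qquad\nu_y^t\propto e^{-\psi^t-Q_y},\qquad
\Delta(y)=\log\frac{\int e^{-\psi^t-Q_y}}{\int e^{-\psi-Q_y}} .
\]
Thus $\nu_y$ is the law of $BX$ given $Y=y$. Since $\psi^t\le\psi$,
\begin{equation}\label{eq:KL1}
\KL(\nu_y\,\|\,\nu_y^t)\le\Delta(y).
\end{equation}
The density of $X$ is $e^{-V}$ with $V(x)=\psi(Bx)+c_V$ for a constant $c_V$. As $B\succeq I$, we have $\psi^t(Bx)+c_V\ge V^t(x)$. The density of $Y$ at $y$ is $(2\pi)^{-d/2}\int e^{-\psi-Q_y}/\int e^{-\psi}$. So Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:Delta}
\E\Delta(Y)\le\log\E e^{\Delta(Y)}=\log\frac{\int e^{-\psi^t}}{\int e^{-\psi}}\le\log\int e^{-V^t}\le C\delta d .
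\end{equation}

Fix $y$. Running the Ornstein--Uhlenbeck process $d\xi_u=-\nabla Q_y(\xi_u)\,du+\sqrt2\,dW_u$ for time $t$ sends $x$ to $Lx+b+\Gamma Z$, where $\|L\|\le1$, $\|\Gamma\|\le1$ and $|b|\le|y|$. With $Z_1,\dots,Z_k$ independent of $Y$, define
\begin{equation}\label{eq:chain}
x_0=0,\qquad v_j=Lx_{j-1}+b+\Gamma Z_j,\qquad x_j=p(v_j)\qquad(1\le j\le k).
\end{equation}
We analyze this chain by the variational method of \cite{DMM}. Estimate \eqref{eq:Delta} takes the place of a regularity assumption on $\psi$.

The law of the Ornstein--Uhlenbeck process follows the Wasserstein gradient flow of the geodesically convex functional $\mathcal F(\rho)=\int Q_y\,d\rho-\Ent(\rho)$. The evolution variational inequality (\cite{AGS}, Section 11.2), together with the decrease of $\mathcal F$ along the flow, states that
\[
W_2^2(v_j,\nu_y)\le W_2^2(x_{j-1},\nu_y)+2t\big(\mathcal F(\nu_y)-\mathcal F(v_j)\big).
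\]
Strong convexity in the definition of $p$ gives $|x-p(v)|^2\le|x-v|^2+2t(\psi(x)-\psi^t(v))$. Integrating against an optimal coupling, we obtain
\[
W_2^2(x_j,\nu_y)\le W_2^2(v_j,\nu_y)+2t\Big(\int\psi\,d\nu_y-\E\psi^t(v_j)\Big).
\]
The sum of these two inequalities is
\[
W_2^2(x_j,\nu_y)\le W_2^2(x_{j-1},\nu_y)+2t\big(\Delta(y)-\KL(v_j\,\|\,\nu_y^t)\big).
\]
Summing over $j$ shows that there is a first index $j(y)\le k$ with
\begin{equation}\label{eq:KL2}
\KL(v_{j(y)}\,\|\,\nu_y^t)\le\Delta(y)+\frac1{2tk}\int|x|^2d\nu_y .
\end{equation}

The image of $\nu_y^t$ under $B^{-1}$ has the potential $\psi^t(Bx)+\frac12|y-\sqrt sx|^2$, so it satisfies \eqref{eq:T2}. By \eqref{eq:KL1}, \eqref{eq:KL2} and the triangle inequality,
\begin{equation}\label{eq:W2}
W_2^2\big(B^{-1}v_{j(y)},\pi_y\big)\le\frac4s\Big(2\Delta(y)+\frac\delta2\int|x|^2d\nu_y\Big).
\end{equation}
By \eqref{eq:Delta} and the bound on $\E|BX|^2$, the right-hand side has average at most $C\eps^2d$ over the law of $Y$.

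\subsection{Completion of the proof}
Define $\bar v_j$ by \eqref{eq:chain} with $\bar p$ in place of $p$, using the same $Z_j$. Since $\bar p$ is $1$-Lipschitz and $|p(v)|\le|v|$,
\[
\max_{j\le k}|\bar v_j-v_j|\le\sum_{j<k}|\bar p(v_j)-p(v_j)|,\qquad
\max_{j\le k}|v_j|\le k|y|+\sum_{j\le k}|Z_j| .
\]
As $\E|Y|^4\le Cd^2$, estimate \eqref{eq:pbar} gives $\E\max_j|\bar v_j-v_j|^2\le C\eps^2d$, where the expectation includes $Y$. Let $F_y(Z_1,\dots,Z_k)=B^{-1}\bar v_{j(y)}$, and let $\omega(y)$ be the $W_2$ distance between its law and $\pi_y$. In view of \eqref{eq:W2},
\begin{equation}\label{eq:omega}
\E\,\omega(Y)^2\le C\eps^2d .
\end{equation}

Regard $\bar v_j$ as a function on $\R^{kd}$. The chain rule gives $\|D\bar v_j\|\le j$ and
\[
\|D^2\bar v_{j+1}\|_\nuc\le\|D^2\bar v_j\|_\nuc+j^2\Lambda,\qquad D^2\bar v_1=0.
\]
Hence $\|DF_y\|\le k$ and $\|D^2F_y\|_\nuc\le k^3\Lambda$. If $G_y$ is Gaussian with the mean and covariance of $F_y$, Lemma~\ref{lem:stein} yields
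\[
|\E f(F_y)-\E f(G_y)|\le k^5\Lambda L_3 .
\]

By Gelbrich's inequality \cite{Ge}, replacing two laws by the Gaussian laws with the same means and covariances does not increase their $W_2$ distance. Write $m,A$ for the mean and covariance of $\pi_y$. Then $W_2(G_y,N(m,A))\le\omega(y)$. Also $W_2(N(m,A),Z)\le|m|+|A^{1/2}-I|\le|m|+|A-I|$. Altogether,
\[
\Big|\int f\,d\pi_y-\E f(Z)\Big|\le\big(2\omega(y)+|m|+|A-I|\big)L_1+k^5\Lambda L_3 .
\]
Average over $Y$ and use \eqref{eq:post} and \eqref{eq:omega}. Since $k^5\Lambda\le\eps^{-C}d\sqrt{\log M}$, Theorem~\ref{thm:lind} follows. \qed

\section{Comparison of logarithmic potentials, proof of Theorem \ref{thm:main}}

In this section constants may depend on $C_0$. Both $X_n$ and $G_n$ are log-concave. By \eqref{eq:KLS}, their Hilbert--Schmidt norms have variance $O(1)$, and they have mean $O(n)$. Chebyshev's inequality and the Borel--Cantelli lemma give the first condition of Lemma~\ref{lem:replace}.

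Fix $z\in\C$. For $0\le\eta\le1$ and $A\in\R^{n\times n}$, put $A_z=A/\sqrt n-z$ and
\[
f_\eta(A)=\frac1{2n}\sum_{j\le n}\log\big(s_j(A_z)^2+\eta^2\big)=\frac1{2n}\log|\det(H-i\eta)|,\qquad
H=\begin{pmatrix}0&A_z\\A_z^*&0\end{pmatrix}.
\]
We must show that $f_0(X_n)-f_0(G_n)\to0$ almost surely.

\subsection{The regularized potential}
Let $\eta>0$ and $R=(H-i\eta)^{-1}$, so that $\|R\|\le\eta^{-1}$. The derivative $\dot H$ of $H$ in a unit direction has $|\dot H|=\sqrt{2/n}$. The first derivative of $f_\eta$ is $\frac1{2n}\Re\tr(R\dot H)$. The third is a sum of two terms of the form $\frac1{2n}\Re\tr(R\dot H_1R\dot H_2R\dot H_3)$. Therefore
\[
|\nabla f_\eta|\le\frac1{n\eta},\qquad\|D^3f_\eta\|\le\frac C{n^{5/2}\eta^3}.
\]
Write $X_n=\E X_n+L\xi$, where $\xi$ is uniform on an isotropic polytope of dimension $d\le C_0n^2$ and complexity $M=e^{o(n)}$. Then $\|L\|^2=\|\Cov X_n\|\le C_0$, and $G_n$ has the law of $\E X_n+LZ$. Theorem~\ref{thm:lind} gives
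\[
|\E f_\eta(X_n)-\E f_\eta(G_n)|\le\frac{C\eps}\eta+\frac{C\eps^{-C}}{\eta^3}\sqrt{\frac{\log M}n}.
\]
Letting $n\to\infty$ and then $\eps\to0$, we see that the left-hand side tends to zero. By \eqref{eq:KLS}, the variances of $f_\eta(X_n)$ and $f_\eta(G_n)$ are $O((n\eta)^{-2})$, which is summable. So for each $\eta>0$,
\begin{equation}\label{eq:reg}
f_\eta(X_n)-f_\eta(G_n)\to0\quad\text{almost surely.}
\end{equation}

\subsection{Removing the regularization}
Apply Theorem~\ref{thm:sing} to $\sqrt{C_0}X_n$ with $F=-\sqrt{C_0n}\,zI$. Almost surely, for all large $n$,
\[
0\le f_\eta(X_n)-f_0(X_n)=\frac1{2n}\sum_{j\le n}\log\Big(1+\frac{\eta^2}{s_j^2}\Big)
\le\frac{C\log n}{\sqrt n}+\int_0^1\log\big(1+C\eta^2u^{-14}\big)\,du .
\]
The same holds for $G_n$. The integral tends to zero with $\eta$. Using \eqref{eq:reg} along a sequence $\eta\to0$, we obtain the second condition of Lemma~\ref{lem:replace}. This proves Theorem~\ref{thm:main}. \qed

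\begin{remark}
For real symmetric matrices, the argument leading to \eqref{eq:reg} applies directly to the Stieltjes transform $\frac1n\tr(A/\sqrt n-z)^{-1}$, $\Im z>0$. Thus Theorem~\ref{thm:main} holds for symmetric $X_n$ with no lower bound on the covariance. In particular, the semicircle law holds if the entries on and above the diagonal are uniform on an isotropic polytope of complexity $e^{o(n)}$.
\end{remark}

\section{Proof of Theorem \ref{thm:sharp}}

We will place a polyhedral approximation of the set of density matrices in a small corner of $X_n$. Approximations of exponential complexity are known for this set (see \cite{AS}). We need ones with extra symmetry, and construct them directly.

\subsection{Two polytopes}
Let $m$ be a large multiple of $3$. In the space of real symmetric $m\times m$ matrices of trace zero, consider
\[
\mathcal D=\{H:H\succeq-I\}=\conv\{muu^T-I:|u|=1\}.
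\]
Its polar body is $-\mathcal D/m$. For a small absolute constant $\alpha>0$, let $\mathcal N$ be the set of points of $\alpha m^{-1/2}\mathbf Z^m$ of length at most $1+\alpha$. Comparing volumes gives $\#\mathcal N\le(C/\alpha)^m$. Put
\[
P_0=\conv\{mww^T-|w|^2I:w\in\mathcal N\}\subset(1+\alpha)^2\mathcal D .
\]
Round the coordinates of a unit vector $u$ to neighboring lattice values, independently and without bias. This gives a random $w\in\mathcal N$ with
\[
\E(mww^T-|w|^2I)=muu^T-I+R,
\]
where $R$ is diagonal, $\tr R=0$ and $\|R\|\le\alpha^2$. Hence $\mathcal D\subset P_0+\alpha^2\mathcal D$. Comparing support functions, we get $(1-\alpha^2)\mathcal D\subset P_0$.

Let $P_1=(1+\alpha)^{-2}P_0$ and $P_2=-(1-2\alpha)mP_1^\circ$. The first has at most $\#\mathcal N$ vertices, and the second at most $\#\mathcal N$ facets. Each $P\in\{P_1,P_2\}$ is invariant under conjugation by signed permutation matrices, and
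\begin{equation}\label{eq:sandwich}
(1-2\alpha)\mathcal D\subset P\subset\mathcal D .
\end{equation}

Let $H$ be uniform on $P$. By symmetry $\E H=0$. For the same reason the entries $H_{ij}$, $i<j$, have a common variance $\sigma^2$, and are uncorrelated with each other and with the diagonal.

\begin{lemma}\label{lem:triangle}
If $\alpha$ is small enough and $m$ is large, then $\sigma^{-3}\,\E H_{12}H_{23}H_{31}\ge C^{-1}m^{-1/2}$.
\end{lemma}

\begin{proof}
For random symmetric matrices write $\|A\|_p=(m^{-1}\E\tr(A^2)^{p/2})^{1/p}$. Let $\Gamma$ be an $m\times(m+1)$ standard Gaussian matrix. The density of $\Gamma\Gamma^T$ on the positive cone depends only on the trace. So $H_0=m\Gamma\Gamma^T/|\Gamma|^2-I$ is uniform on $\mathcal D$. The matrix $H_0$ is independent of $|\Gamma|$, and the first three Marchenko--Pastur moments are $1,2,5$. Convergence of Wishart moments therefore gives
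\[
m^{-1}\E\tr H_0^3\to1,\qquad\|H_0\|_4\le C .
\]
The diagonal entries of $H_0$ are centered with variance $O(1/m)$.

By \eqref{eq:sandwich}, the event $H_0\in P$ has probability at least $e^{-C\alpha m^2}$. Let $\Gamma'$ have the law of $\Gamma$ conditioned on this event, and realize $H$ as the corresponding function of $\Gamma'$. By \eqref{eq:T2} there is a coupling with $\E|\Gamma-\Gamma'|^2\le C\alpha m^2$. Then
\[
\|H-H_0\|_1\le2\,\E\Big|\frac\Gamma{|\Gamma|}-\frac{\Gamma'}{|\Gamma'|}\Big|\le4\,\E\frac{|\Gamma-\Gamma'|}{|\Gamma|}\le C\sqrt\alpha .
\]
Let $H'$ be the off-diagonal part of $H$. Passing to the diagonal does not increase the trace norm, so $\|H'-H_0\|_1\le C\sqrt\alpha+o(1)$. In particular $\|H'\|_1\le C$.

By \eqref{eq:KLS}, every entry of $(H')^2$ has variance at most $Cm\sigma^4$. Also $\E(H')^2=(m-1)\sigma^2I$. It follows that $\|H'\|_4\le C\|H'\|_2$. H\"older's inequality $\|H'\|_2\le\|H'\|_1^{1/3}\|H'\|_4^{2/3}$ now gives $\|H'\|_4\le C$, and so $m\sigma^2\le C$. Interpolating once more,
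\[
\|H'-H_0\|_3\le C\|H'-H_0\|_1^{1/9}\le C\alpha^{1/18}+o(1).
\]
For small $\alpha$ and large $m$ we conclude that
\[
(m-1)(m-2)\,\E H_{12}H_{23}H_{31}=m^{-1}\E\tr(H')^3\ge\tfrac12 .
\]
Together with $m\sigma^2\le C$, this proves the lemma.
\end{proof}

\subsection{The matrix}
Given $c>0$, take $m\sim bn$, where $0<b<1/2$ is so small that $2n^2\#\mathcal N\le e^{cn}$ for large $n$. The variables $H_{ij}/\sigma$, $i<j$, together with $m-1$ suitable linear functions of the diagonal, form a vector $\xi$ that is uniform on an isotropic linear copy of $P$.

Split $\{1,\dots,m\}$ into three equal parts $I_1,I_2,I_3$. Define $X=X_n$ as follows.
\begin{itemize}
\item For $(i,j)\in(I_1\times I_2)\cup(I_2\times I_3)\cup(I_3\times I_1)$, put $X_{ij}=H_{ij}/\sigma$.
\item Put the remaining coordinates of $\xi$ in distinct positions $(i,j)$ with $i\le m<j$.
\item Fill all other positions with the coordinates of an independent isotropic vector $\xi'$. Take it uniform on a cross-polytope if $P=P_1$, and on a cube if $P=P_2$, so that it is unconditional.
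\end{itemize}
Then $X$ is uniform on an isotropic product polytope. It has at most $e^{cn}$ vertices if $P=P_1$, and at most $e^{cn}$ facets if $P=P_2$.

The three positions in a monomial $X_{ij}X_{jk}X_{ki}$ are distinct unless $i=j=k$. So any such monomial that contains a coordinate of $\xi'$ has mean zero. In every other monomial $i,j,k\le m$, and these indices run through $I_1,I_2,I_3$ in cyclic order. By Lemma~\ref{lem:triangle}, for large $n$,
\[
\int z^3\,d\,\E\mu_{X/\sqrt n}=n^{-5/2}\E\tr X^3\ge3(m/3)^3C^{-1}m^{-1/2}n^{-5/2}\ge C^{-1}b^{5/2}.
\]
On the other hand, Weyl's inequality and \eqref{eq:KLS}, applied to the entries of $X^TX$, give
\[
\int|z|^4\,d\,\E\mu_{X/\sqrt n}\le n^{-3}\E|X^TX|^2\le C .
\]
Every subsequential limit of $\E\mu_{X/\sqrt n}$ therefore has a nonzero third moment. Since $\int z^3d\mu_\cir=0$, Theorem~\ref{thm:sharp} follows. \qed

\appendix

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

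Let $g$ be a standard real Gaussian vector, let $a\in\C^n$, and let $E\subset\C^n$ be a subspace of codimension at least $k$. Let $\Pi$ be the orthogonal projection onto $E^\perp$. The real matrix $\Re\Pi=(\Pi+\bar\Pi)/2\succeq\Pi/2$ has at least $k$ eigenvalues not smaller than $1/2$, and $|\Pi g|^2=\langle g,(\Re\Pi)g\rangle$. By Anderson's inequality,
\begin{equation}\label{eq:chi}
\dist(a+g,E)^2\ \text{ stochastically dominates }\ \tfrac12\chi_k^2 .
\end{equation}

The value $s_1(A+G)$ is at least $n^{-1/2}$ times the least distance from a row to the span of the others. The first bound of the lemma follows from \eqref{eq:chi} with $k=1$ and a union bound.

For the second bound, let $R$ be the Gram matrix of the first $n-k$ rows of $A+G$. It is almost surely invertible. For a set $T$ of $k$ of these rows, Jacobi's identity gives
\[
\det\big((R^{-1})_{TT}\big)=\frac{\det R_{T^cT^c}}{\det R}=\prod_{j\in T}d_j^{-2}.
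\]
Here $d_j$ is the distance from row $j$ to the span of the rows in $T^c$ and the earlier rows in $T$. Each such span has codimension at least $k$. Since
\[
\E(\chi_k^2)^{-k/4}=2^{-k/4}\frac{\Gamma(k/4)}{\Gamma(k/2)}\le(C/k)^{k/4},
\]
successive conditioning and \eqref{eq:chi} bound the $L^{k/4}$ norm of this minor by $(C/k)^k$. Let $e_k$ be the sum of these minors over all $T$. As $k\ge4$, the triangle inequality gives
\[
\|e_k\|_{L^{k/4}}\le\binom nk(C/k)^k\le(Cn/k^2)^k .
\]
Now $e_k$ is the $k$th elementary symmetric function of the eigenvalues of $R^{-1}$. If $s_{2k}(A+G)\le u$, then by Cauchy interlacing $R$ has $k$ eigenvalues at most $u^2$, and so $e_k\ge u^{-2k}$. Markov's inequality completes the proof. \qed

\section{Proof of Lemma \ref{lem:stein}}\label{app:stein}

We use twice the Gaussian covariance identity for Lipschitz functions,
\begin{equation}\label{eq:cov}
\Cov\big(g_1(Z),g_2(Z)\big)=\int_0^1\E\big\langle\nabla g_1(Z),\nabla g_2(Z^u)\big\rangle\,du,\qquad Z^u=uZ+\sqrt{1-u^2}Z' .
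\end{equation}
After translating $f$, we may assume that $\E F(Z)=0$. Take $G$ independent of $Z,Z'$, and define
\[
\tau(z)=\int_0^1DF(z)\,\E\,DF\big(uz+\sqrt{1-u^2}Z'\big)^T\,du .
\]
By \eqref{eq:cov}, $\E\tau(Z)=\Cov F(Z)=\Cov G$. By the product rule, $\|D\tau\|_\nuc\le2ab$.

Let $F_\theta=\sqrt\theta F(Z)+\sqrt{1-\theta}\,G$ for $0<\theta<1$. The Hessian of $f$ is bounded, because its first and third derivatives are. Apply \eqref{eq:cov} in $Z$ and integrate by parts in $G$. This gives
\[
\frac d{d\theta}\E f(F_\theta)
=\frac12\E\Big\langle\nabla f(F_\theta),\frac{F(Z)}{\sqrt\theta}-\frac G{\sqrt{1-\theta}}\Big\rangle
=\frac12\E\big\langle D^2f(F_\theta),\tau(Z)-\E\tau(Z)\big\rangle .
\]
For fixed $G$, the derivative of $D^2f(F_\theta)$ with respect to $Z$ is a $3$-tensor $\Theta$ with $\|\Theta\|\le aL_3$. Applying \eqref{eq:cov} to each matrix entry, we obtain
\[
\Big|\frac d{d\theta}\E f(F_\theta)\Big|=\frac12\Big|\int_0^1\E\big\langle\Theta,D\tau(Z^u)\big\rangle\,du\Big|\le a^2bL_3 .
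\]
Integration over $\theta$ proves the lemma. \qed

\end{document}
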